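\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\RMod}{R\text{-}\mathbf{Mod}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathrm{in}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\add}{sum}

\begin{document}
\title{Optimal convergence bounds for final coalgebras over $R$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal convergence bounds over $R$-modules}
\institute{}
\maketitle

\begin{abstract}
Final coalgebras over $R$-modules are constructed by iterating a functor transfinitely, and one would like to know when the iteration stops.
Flynn-Connolly, Basold and Ford bound its length for Noetherian rings of finite Krull dimension and finitary functors satisfying two preservation conditions.
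We remove all of these hypotheses except finitarity.
If $R$ has at most $\kappa$ elements, with $\kappa$ infinite, then every finitary functor on $R$-modules converges in $\kappa^+\cdot\omega$ steps, and in $\kappa^+\cdot2$ steps if it preserves monomorphisms.
For countable rings both bounds are optimal: $\omega_1\cdot2$ is attained over the integers, and $\omega_1\cdot\omega$ over a commutative ring with $32$ elements.
For finitary functors preserving binary intersections, the exact bound is $\omega_1\cdot2$ over every commutative Noetherian ring that is not Artinian.
\end{abstract}

\section{Introduction}

A linear automaton with weights in a ring $R$ is a coalgebra for an endofunctor $F$ of the category $\RMod$, and the final coalgebra of $F$ is the module of all behaviours of such automata~\cite{bonchi12,Rutten00}.
This module is approximated by the chain
\[
0\longleftarrow F0\longleftarrow F^20\longleftarrow\cdots,
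\]
which is continued through the ordinals by taking limits.
If the chain converges, it produces the final coalgebra and makes it accessible to transfinite induction.
So one asks whether it converges, and how soon.

For finitary set functors, $\omega\cdot2$ steps suffice by a theorem of Worrell~\cite{Worrell05}.
Ad\'amek, Milius and Moss~\cite{AMM25} obtained the same bound for finitary functors preserving binary intersections on a class of categories that includes modules over commutative Artinian rings.
Flynn-Connolly, Basold and Ford~\cite{FBF26} showed that this bound fails for abelian groups.
They also proved convergence in $\omega\cdot(n+2)$ steps over a Noetherian ring of Krull dimension $n$, provided that the functor preserves countable directed intersections and certain classes $\mathcal M_d$ of generalised monomorphisms.
Their theorem does not cover their own counterexample, nor a functor as simple as $X\mapsto\Z\oplus(\Z/2\otimes X)$.

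In this paper we prove a bound that needs no hypothesis on the ring and none on the finitary functor.
If $|R|\le\kappa$ with $\kappa$ infinite, the chain converges in $\kappa^+\cdot\omega$ steps, and in $\kappa^+\cdot2$ steps if $F$ preserves monomorphisms (Theorem~\ref{thm:main}).
Uncountable ordinals cannot be avoided here.
In each row of the following table the bound is the least possible.
\begin{center}
\footnotesize
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\hline
Ring & $F$ finitary, preserving & Bound & Attained over\\
\hline
Noetherian, dim.\ $n$ & as in~\cite{FBF26} & $\omega\cdot(n+2)$ & every such ring\\
Noetherian & binary intersections & $\omega_1\cdot2$ & every non-Artinian one\\
countable & monomorphisms & $\omega_1\cdot2$ & $\Z$\\
countable & nothing further & $\omega_1\cdot\omega$ & a finite ring\\
\hline
\end{tabular}
\end{center}
The upper bound in the first row is that of~\cite{FBF26}; the rest is proved below.

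The lower bounds rest on a sequence of length $\omega_1$ that is coherent up to finite errors, as in the construction of an Aronszajn tree.
It creates an element at stage $\omega_1$ which does not lift to the next stage, and whose disappearance can be postponed by any countable ordinal (Section~\ref{sec:two}).
A functor that does not preserve monomorphisms can restart this process again and again (Section~\ref{sec:omega}).
For the upper bounds (Section~\ref{sec:upper}) we show that the survival of an element is governed by only $\kappa$ finite configurations.
An argument with $\Ext^1$ in a functor category then disposes of the assumption on monomorphisms.

\paragraph{Related work.}
Worrell~\cite{Worrell99} proved that the chain of an accessible, monomorphism-preserving functor on a locally presentable category converges at some ordinal.
We know of no earlier convergence theorem for arbitrary finitary functors on $\RMod$.
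Ad\'amek and Sousa~\cite{AS26} show that, in locally finitely presentable categories without a descending chain condition, convergence can take arbitrarily long.
By Theorem~\ref{thm:main}, this cannot happen over a fixed ring.

We follow the plan of~\cite{Worrell05,AMM25}, in which the connecting maps first become monic and an intersection is then taken.
Sequences of maps $M_n\to FM_{n+1}$ between finitely presented objects were used to describe final coalgebras by Karazeris, Matzaris and Velebil~\cite{KMV11}.
Two devices in our examples come from~\cite{FBF26}: direct sums indexed by the elements of a module, and localisation as a test for non-torsion.
Lemma~\ref{lem:bass} is due to Bass~\cite{Bass71}.

\section{Preliminaries}
\label{sec:prelim}

Rings are unital.
Noetherian rings are assumed commutative, while other rings need not be.
A functor is \emph{finitary} if it preserves directed, or equivalently filtered, colimits; it need not be additive.
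Sequences are indexed by $\N=\{1,2,\dots\}$.
``Almost all'' means all but finitely many, and $x=^*x'$ means that $x_n=x'_n$ for almost all $n$.
The letters $\mu,\nu$ always denote ordinals that are zero or limits.

\paragraph*{The final coalgebra chain.}
A \emph{chain} is an inverse system $(A_\alpha)$ indexed by the ordinals, with $A_\mu=\lim_{\alpha<\mu}A_\alpha$; in particular $A_0=0$.
We write $x|_\beta$ for the image of $x\in A_\alpha$ \emph{at level} $\beta\le\alpha$, and call an element of an inverse limit a \emph{thread}.

The chain of $F$ has $V_{\alpha+1}=FV_\alpha$ and connecting maps $m_{\alpha,\beta}$ with $m_{\alpha+1,\beta+1}=Fm_{\alpha,\beta}$.
It \emph{converges in $\alpha$ steps} if $m_\alpha=m_{\alpha+1,\alpha}$ is invertible.
In that case all later connecting maps are invertible, and $(V_\alpha,m_\alpha^{-1})$ is a final coalgebra.
Every coalgebra $c\colon C\to FC$ has a \emph{canonical cone} $j_\alpha\colon C\to V_\alpha$, determined by $j_{\alpha+1}=Fj_\alpha\circ c$.

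For finite $k,n$ put $(\mu+k)\ominus n=\mu+\max(k-n,0)$.
If $FX=HX\oplus X$, let $(H_\alpha)$ be the chain with $H_{\alpha+1}=HV_\alpha$.
Induction on $\alpha$ gives
\begin{equation}\label{eq:coord}
V_\alpha=\prod_{n\ge0}H_{\alpha\ominus n},
\end{equation}
and we speak of the \emph{coordinates} of an element of $V_\alpha$.

\begin{lemma}\label{lem:cof}
Let $\rho$ have cofinality $\omega_1$ and let $(A_\alpha)$ be a chain.
\begin{enumerate}
\item Countably many nonzero elements of $A_\rho$ are all nonzero at some level $\nu<\rho$.
\item We have $\lim_{\alpha<\rho}\bigoplus_IA_\alpha=\bigoplus_IA_\rho$.
For an inverse system of sets $(C_\alpha)_{\alpha<\rho}$, the limit of the $\mathbb F_2$-vector spaces with bases $C_\alpha$ has basis $\lim C_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear.
For (2), the size of the support is nondecreasing along a thread, hence eventually constant.
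From then on the connecting maps are bijections between the supports.\qed
\end{proof}

\paragraph*{Countable ordinals.}
For $0<\beta<\omega_1$ fix ordinals $\beta[1]\le\beta[2]\le\dots<\beta$ such that each $\xi<\beta$ is at most $\beta[n]$ for almost all $n$.
A \emph{word} $a$ is a finite sequence in $\N$, and $|a|$ is the sum of its letters.
Put $\beta[\varepsilon]=\beta$ for the empty word, and $\beta[an]=\beta[a][n]$ whenever $\beta[a]>0$.
The words $a$ for which $\beta[a]$ is defined form a tree $r_\beta$ of rank $\beta$.
Its \emph{leaves} are those with $\beta[a]=0$, and its other nodes are \emph{inner}.

We also fix injections $e_\beta\colon\beta\to\N$, for $\beta<\omega_1$, such that $e_\beta$ and $e_\gamma$ agree on almost all of $\beta$ whenever $\beta<\gamma$.
Their existence is classical~\cite[proof of Theorem~II.5.9]{Kunen80}.

\section{Fewer than $\omega_1\cdot2$ Steps Are Not Enough}
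\label{sec:two}

Both of our counterexamples record a sequence up to finitely many changes, at a cost of $\omega$ steps.
We first study this operation abstractly and then realise it by a functor preserving binary intersections.

\paragraph*{Brackets and delays.}
\begin{definition}
A \emph{bracket} on a chain $(A_\alpha)$ is a family of maps $\langle-\rangle\colon A_\mu^\N\to A_{\mu+\omega}$ such that $\langle0\rangle=0$, such that $\langle x\rangle|_{\nu+\omega}=\langle x|_\nu\rangle$ for $\nu\le\mu$, and such that $\langle x\rangle=\langle x'\rangle$ if and only if $x=^*x'$.
\end{definition}
A bracket gives \emph{delay maps} $D^\beta\colon A_\mu\to A_{\mu+\omega\cdot\beta}$ for $\beta<\omega_1$.
We put $D^0x=x$ and, for $\xi<\beta$,
\[
(D^\beta x)|_{\mu+\omega\cdot(\xi+1)}=\big\langle(D^{\beta[n]}x|_{\mu+\omega\cdot\xi})_n\big\rangle,
\]
where the finitely many undefined entries are replaced by $0$.
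By induction, $D^\beta0=0$ and $(D^\beta x)|_{\nu+\omega\cdot\beta}=D^\beta(x|_\nu)$ for $\nu\le\mu$.

\begin{lemma}\label{lem:aronszajn}
Let $(A_\alpha)$ have a bracket and let $\lambda$ be zero or a limit.
Put $\rho=\lambda+\omega_1$ and $\lambda_\beta=\lambda+\omega\cdot\beta$.
Suppose that some nonzero $\zeta\in A_\rho$ vanishes at level $\lambda$.
Then there are sequences $d_\beta\in A_\rho^\N$, for $\beta<\omega_1$, with the following properties.
\begin{enumerate}
\item If $\beta<\gamma$, then $d_\beta=^*d_\gamma$ at level $\lambda_\beta$.
\item For each countable $E\subseteq A_\rho$ there is a $\beta$ such that, at level $\lambda_\beta$, infinitely many entries of $d_\beta$ differ from all elements of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u_\xi=(D^\xi\zeta)|_\rho$, which vanishes at level $\lambda_\xi$.
By induction $u_\xi\ne0$.
Indeed, if $\xi>0$, all the $u_{\xi[n]}$ are nonzero at some level $\nu<\rho$, and then $u_\xi|_{\nu+\omega}=\langle(u_{\xi[n]}|_\nu)_n\rangle\ne0$.

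Let $d_\beta(n)=u_\xi$ if $e_\beta(\xi)=n$, and let $d_\beta(n)=0$ if $n$ is not a value of $e_\beta$.
Since $u_\xi$ vanishes at level $\lambda_\beta$ for $\xi\ge\beta$, property (1) follows from the coherence of the $e_\beta$.
For (2), choose $\gamma$ such that every nonzero element of $E$ is nonzero at level $\lambda_\gamma$.
Then choose $\beta\ge\gamma+\omega$ such that the $u_\xi$ with $\gamma\le\xi<\gamma+\omega$ are nonzero at level $\lambda_\beta$.
These entries of $d_\beta$ vanish at level $\lambda_\gamma$, so at level $\lambda_\beta$ they differ from all elements of $E$.\qed
\end{proof}

\paragraph*{The counterexample functor.}
Let $R$ be commutative with a non-maximal prime ideal $\p$.
Choose $\pi\in R$ whose class in $R/\p$ is a nonzero nonunit, and put $J_n=R/(\p+\pi^nR)$.
Then $\pi^kJ_n=0$ exactly when $k\ge n$.
Let $J_n[X]$ be the direct sum of copies of $J_n$ with generators $[x]_n$ for $x\in X\setminus\{0\}$, and put $[0]_n=0$.
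A map $f$ sends $[x]_n$ to $[f(x)]_n$.
Define
\[
F_\pi X=HX\oplus X,\qquad HX=R\oplus X[1/\pi]\oplus\bigoplus_{n\ge1}J_n[X].
\]

\begin{proposition}
The functor $F_\pi$ is finitary and preserves binary intersections, and its chain has a bracket.
\end{proposition}
\begin{proof}
Each summand is finitary and preserves binary intersections.
For $X[1/\pi]$ this holds because localisation is exact, and for $J_n[X]$ because supports are finite.

Given $x\in V_\mu^\N$, let $\sigma(x)\in V_\mu$ have coordinate $0$ equal to zero and coordinate $n\ge1$ equal to the image in $H_\mu$ of $[x_n]_n\in HV_\mu$.
The coordinates $n\le k$ of $\pi^k\sigma(x)$ vanish.
By~\eqref{eq:coord}, the same coordinates therefore define an element $\sigma_k(x)\in V_{\mu+k}$.
Let $\langle x\rangle$ be the thread whose only nonzero component at level $\mu+k+1$ is $\pi^{-k}\sigma_k(x)\in V_{\mu+k}[1/\pi]$, in coordinate $0$.
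This construction commutes with the connecting maps, and $\langle0\rangle=0$.
If $x=^*x'$, then $\sigma_k(x)=\sigma_k(x')$ for large $k$, so $\langle x\rangle=\langle x'\rangle$.
Conversely, equality at level $\mu+1$ gives $\pi^k\sigma(x)=\pi^k\sigma(x')$ for some $k$, and hence $x_n=x'_n$ for $n>k$.\qed
\end{proof}

\begin{theorem}\label{thm:two}
The chain of $F_\pi$ does not converge in fewer than $\omega_1\cdot2$ steps.
\end{theorem}
\begin{proof}
Suppose that it converges in $\gamma<\mu$ steps, where $\mu=\omega_1\cdot2$.
Put $\rho=\omega_1$, and let $I$ be the image of $V_\mu$ in $V_\rho$.
We claim that each $w\in I$ admits a countable set $E\subseteq I$ such that
\begin{equation}\label{eq:E}
\text{if $\nu<\rho$ and $w|_{\nu+\omega}=\langle x\rangle$, then almost all $x_n$ lie in $E|_\nu$.}
\end{equation}
Lift $w$ to $V_{\mu+1}$ and write its component in $V_\mu[1/\pi]$ as $\pi^{-k}w'$.
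Since $w'$ lifts to $V_{\mu+\omega}$, its $n$-th coordinate lifts to $HV_\mu$.
The $J_n$-component of that lift has a finite support $E_n\subseteq V_\mu$.
Let $E$ be the image in $V_\rho$ of $\{0\}\cup\bigcup_nE_n$.
If $w|_{\nu+\omega}=\langle x\rangle$, comparison at level $\nu+1$ gives $\pi^lw'|_\nu=\pi^{l+k}\sigma(x)$ for some $l$.
So for $n>l+k$, the element $x_n$ agrees at every level below $\nu$ with a member of the finite set $E_n\cup\{0\}$.
It therefore does so at level $\nu$, which proves~\eqref{eq:E}.

Apply Lemma~\ref{lem:aronszajn} with $\lambda=0$, taking for $\zeta$ the constant $1\in R$ in coordinate $0$.
By part (1), the formula $z|_{\lambda_\beta+\omega}=\langle d_\beta|_{\lambda_\beta}\rangle$ defines an element $z\in V_\rho$.
By part (2) and~\eqref{eq:E}, we have $z\notin I$.

We now show by induction that $z_\beta=(D^\beta z)|_\rho$ is not in $I$.
Suppose that $\beta>0$ and $z_\beta\in I$, with $E$ as above.
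No $z_{\beta[n]}$ lies in $E$, and by Lemma~\ref{lem:cof} this remains so at some level $\nu<\rho$.
As $z_\beta|_{\nu+\omega}=\langle(z_{\beta[n]}|_\nu)_n\rangle$, this contradicts~\eqref{eq:E}.

However, $z_\beta$ lifts to level $\rho+\omega\cdot\beta$, so it lies in $I$ once $\rho+\omega\cdot\beta\ge\gamma$.\qed
\end{proof}

\paragraph*{The countable bound.}
For $R$ Noetherian, let $t_dX$ be the submodule of those $x\in X$ with $\dim R/\operatorname{Ann}x\le d$, and put $t_{-1}X=0$.
Let $\mathcal M_d$ be the class of maps that are injective on $t_d$.
The theorem of~\cite{FBF26} says that, for $\dim R=n$, a finitary functor converges in $\omega\cdot(n+2)$ steps if it preserves countable directed intersections and the classes $\mathcal M_0,\dots,\mathcal M_{n-1}$.
Variants of $F_\pi$ show that this bound is sharp, and that no countable bound survives without the condition on the $\mathcal M_d$.
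The proof is in Appendix~\ref{app:two}.

\begin{proposition}\label{prop:sharp}
Let $R$ be Noetherian of Krull dimension $n$.
\begin{enumerate}
\item Some finitary functor preserving all intersections and all $\mathcal M_d$ does not converge in fewer than $\omega\cdot(n+2)$ steps.
\item If $n\ge1$, some finitary functor preserving all intersections does not converge in countably many steps.
\end{enumerate}
\end{proposition}

\section{Fewer than $\omega_1\cdot\omega$ Steps Are Not Enough}
\label{sec:omega}

We now allow functors that do not preserve monomorphisms.
The construction takes place in representations of a countable quiver over $\mathbb F_2$ and is moved to a finite ring at the end.
It proceeds in rounds.
Each round produces delayed elements as in Section~\ref{sec:two} and identifies them with one another.
The identifications are witnessed by \emph{certificates}, which survive long enough but cannot be used to identify the elements with zero.

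\paragraph*{Systems.}
A \emph{system} is the chain of a finitary endofunctor on the $\mathbb F_2$-linear representations of a countable quiver.
Its vertices give chains, called \emph{sorts}, and its arrows give maps of chains, called \emph{operators}.
We \emph{enlarge} a system by adding countably many sorts and operators without changing the old ones.
It suffices to define the new data at level $\alpha+1$, using finitary functors and natural transformations, from the data at level $\alpha$ and, without circularity, from other data at level $\alpha+1$.
For example, we may add sums and composites of operators.

The result of one round is the following.
\begin{proposition}\label{prop:round}
Let $\lambda$ be zero or a limit and put $\rho=\lambda+\omega_1$.
Suppose that a sort of some system has a nonzero element at level $\rho$ that vanishes at level $\lambda$.
Then a sort of some enlargement has a nonzero element at level $\rho+\omega_1$ that vanishes at level $\rho$.
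\end{proposition}

We first make countable products available.
\begin{lemma}\label{lem:prod}
Let $(B^p)_p$ be sorts with \emph{depths} $|p|\in\{0,1,\dots\}$, finitely many of each depth.
For $h\ge0$ we may add the sorts
\[
\Pi^{(h)}_\alpha=\prod_{|p|\ge h}B^p_{\alpha\ominus(|p|-h)},
\]
with the projections to the factors of depth $h$ as operators.
We call $\Pi^{(0)}$ the \emph{product} of the $B^p$.
Given a second product, with factors $C^{p'}$, and operators $f_{p'}\colon\Pi^{(|p'|)}\to C^{p'}$, we may add the map between the products with components $f_{p'}$.
Factors and components of positive depth are used only at earlier levels, so they may be defined recursively.
\end{lemma}
\begin{proof}
Define $\Pi^{(h)}_{\alpha+1}=\prod_{|p|=h}B^p_{\alpha+1}\times\Pi^{(h+1)}_\alpha$.
Add operators $f^{(h)}$ between the $h$-th sorts of the two families.
At level $\alpha+1$, the first component of $f^{(h)}$ consists of the $f_{p'}$ with $|p'|=h$, and the second is $f^{(h+1)}$ at level $\alpha$.
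The assertions follow by induction on $\alpha$.\qed
\end{proof}

At a level $\mu$ these products are ordinary ones.
A product with one factor of each depth $n\ge1$ is a sort of \emph{streams}, and $\tau_k$ denotes the operator that sets its first $k$ coordinates to zero.
We write $\Pi B$ for the streams all of whose factors are $B$.
Let $QB$ be $\Pi B/\sum_k\ker\tau_k$ at successor levels, with quotient operator $q\colon\Pi B\to QB$.
Then
\begin{equation}\label{eq:Q}
(QB)_{\mu+k}=B_\mu^\N/{=^*}\qquad(1\le k\le\omega).
\end{equation}
By Lemma~\ref{lem:cof}, streams $x,x'\in B_\rho^\N$ with $q(x)=q(x')$ satisfy $x=^*x'$.

\paragraph*{Trees.}
The \emph{tree sort} over a sort $U$ is defined recursively by $A=U\oplus QA$.
By~\eqref{eq:Q} it has a bracket, and $\langle x\rangle|_\mu=q(x)$ for $x\in A_\mu^\N$.
Let $B^*$ be the product of copies of $B$ indexed by words, where $a$ has depth $|a|$.
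Define an operator $g\colon A^*\to A$ recursively by
\[
g(y)=y(\varepsilon)+q\big((g(y(n\,\cdot)))_n\big),
\]
where $y(n\,\cdot)$ is the family $a\mapsto y(na)$.
If $y$ equals $x\in A_\mu$ on the leaves of $r_\beta$ and is zero elsewhere, then induction on $\beta$ gives $g(y)=(D^\beta x)|_\mu$.

Assume the hypothesis of Proposition~\ref{prop:round}.
Let $U$ be the tree sort over the given sort, and take $d_\beta\in U_\rho^\N$ and $\lambda_\beta$ from Lemma~\ref{lem:aronszajn}.
Now let $A$ be the tree sort over this $U$.
Define $z\in A_\rho$ by $z|_{\lambda_\beta}=q(d_\beta)|_{\lambda_\beta}$, and put $N=g(U^*_\rho)\subseteq A_\rho$.

Let $\mathcal G$ be the quotient of $A_\rho^\N$ by the sequences that lie in $N$ at almost all places.
For $x\in A_\rho^\N$ put $(\phi_\beta x)_n=g(y_n)$, where $y_n(a)=x_{n+|a|}$ on the leaves of $r_\beta$ and $y_n$ is zero elsewhere.

\begin{lemma}\label{lem:null}
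We have $z\notin N$.
Each $\phi_\beta$ induces an injective linear map $\mathcal G\to\mathcal G$ that commutes with the shift.
\end{lemma}
\begin{proof}
We have $N=U_\rho\oplus q(N^\N)$.
Hence, for $x\in A_\rho^\N$,
\begin{equation}\label{eq:N}
q(x)\in N\quad\text{if and only if almost all $x_n$ lie in $N$.}
\end{equation}
If $z\in N$, then $z=q(x)$ for some $x\in A_\rho^\N$.
By~\eqref{eq:Q} we get $x=^*d_\beta$ at level $\lambda_\beta$ for every $\beta$.
This contradicts Lemma~\ref{lem:aronszajn}(2), applied to the $U$-components of the $x_n$.

The map $\phi_\beta$ is linear and commutes with the shift.
We have $\phi_0=\id$, and $(\phi_\beta x)_n=q\big(((\phi_{\beta[k]}x)_{n+k})_k\big)$ for $\beta>0$.
By~\eqref{eq:N} and induction, if $x_n\in N$ for all $n\ge n_0$, then the same is true of $\phi_\beta x$.
Conversely, we show that if $\beta>0$ and a single entry $(\phi_\beta x)_n$ lies in $N$, then almost all entries of $x$ do.
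By~\eqref{eq:N}, we have $(\phi_{\beta[k]}x)_{n+k}\in N$ for almost all $k$.
If $\beta=1$, this is the assertion.
Otherwise $\beta[k]>0$ for large $k$, and the inductive hypothesis applies.\qed
\end{proof}

\paragraph*{Markers and checks.}
A \emph{marker} is a finite set $K$ of nonzero countable ordinals.
We put $\max\emptyset=0$ and $\rho_K=\rho+\omega\cdot\max K$, and write $K\beta$ for $K\cup\{\beta\}$ when $\beta>\max K$.
For a sort $B$, let $\widehat B$ be $\bigoplus_KB$ at successor levels.
We write $K\otimes x$ for $x$ placed in the summand $K$, and $\add\colon\widehat B\to B$ for the codiagonal.

For $i\ge0$ and a word $a$, let $o^i_a$ be the operator on $\widehat A$ that acts on the summand $K$ by the following scalar $o^i_a(K)$.
It is $1$ if $K$ has an $i$-th smallest element $\delta$ and $a$ is an inner node of $r_\delta$, and it is $0$ otherwise.
In particular $o^0_a=0$.
These countably many scalars determine $K$.

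Put $x_\emptyset=z$ and $x_{K\beta}=D^\beta x_K$.
The element $x_K$ lives at a level that is at least $\rho_K$.
Let $s_K\in(\Pi\widehat A)_{\rho_K}$ be the constant stream $K\otimes x_K$.
Our aim is to identify $s_K$ with $s_{K\beta}$ at level $\rho_K$.

Let $S$ be the product whose elements $v=(s,s',y)$ have coordinates $s_n,s'_n\in\widehat A$ of depth $n$ and $y_n(a)\in A$ of depth $n+|a|$, for $n\ge1$ and all words $a$.
Let $\tail_kv$ be obtained by replacing each index $n$ by $n+k$.
By Lemma~\ref{lem:prod}, the map $v\mapsto(\tail_kv)_k$ is an operator $S\to\Pi S$.
A \emph{label} is a pair $\ell=(K,\beta)$ with $\beta>\max K$.
Its \emph{checks} are the following equations, for all $n,i,a$, listed in a fixed sequence:
\begin{gather*}
o^i_as_n=o^i_a(K)s_n,\qquad o^i_as'_n=o^i_a(K\beta)s'_n,\qquad \add(s'_n)=g(y_n),\\
y_n(a)=\add(s_{n+|a|})\ \text{ if $a$ is a leaf of $r_\beta$},\qquad y_n(a)=0\ \text{ otherwise}.
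\end{gather*}
Each check compares data of equal depth.
By Lemma~\ref{lem:prod}, it therefore says that an operator from $S$ to $\Pi A$ or $\Pi\widehat A$ vanishes on $v$.
Only countably many operators are needed for all the labels together.

Let $v_\ell\in S_{\rho_K}$ have $s=s_K$ and $s'=s_{K\beta}$, with $y_n$ equal to $x_K$ on the leaves of $r_\beta$ and zero elsewhere.
It passes all the checks of $\ell$ and is fixed by every $\tail_k$.

\paragraph*{Certificates.}
Suppose that we are given stream sorts $\Sigma$ and $\Theta$, a coordinatewise operator $\eta\colon\Sigma\to\Theta$, and an operator $\chi\colon S\to\Theta$.
A \emph{record} is a tuple $(\ell,k,v,\sigma)$, with $k\ge0$, $v\in S$ and $\sigma\in\Sigma$, such that
\[
v\text{ passes the first $k$ checks of }\ell\qquad\text{and}\qquad\tau_k\eta(\sigma)=\tau_k\chi(v).
\]
We identify two records $(\ell,k,v,\sigma)$ and $(\ell,k',v,\sigma')$ whenever $k\le k'$ and $\tau_{k'}\sigma=\tau_{k'}\sigma'$.
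For fixed $\ell$ and $k$, the records are defined by finitely many equations.
So the set of equivalence classes is a colimit of finitary functors, and is finitary.

For $i\ge0$ and a word $a$, we define a sort $W^{i,a}$ and an operator $\partial\colon W^{i,a}\to S$.
At successor levels, $W^{i,a}$ has as a basis the classes of records of two kinds, and $\partial$ sends a class to its $v$.
\begin{itemize}
\item For \emph{leaf records}, $\Sigma=\Pi(\widehat{U^*}\oplus\widehat{U^*})$, the operator $\eta$ applies $g$ in each summand, and $\chi(v)=(s_n,s'_n)_n$.
\item For \emph{inner records}, $\Sigma$ is the stream sort with $n$-th factor $W^{i,an}$, the operator $\eta$ applies $\partial$, and $\chi(v)=(\tail_nv)_n$.
We also require $o^i_as=s$ and $o^i_as'=s'$.
\end{itemize}
The recursion passes through factors of positive depth, so it is legitimate.

\begin{lemma}\label{lem:exist}
If $\ell=(K,\beta)$ and $|K|=i$, then $v_\ell\in\partial W^{i,\varepsilon}_{\rho_K}$.
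\end{lemma}
\begin{proof}
Put $\delta=\max K$ and $v=v_\ell$.
For each node $a$ of $r_\delta$ we construct $b_a\in W^{i,a}$ at level $\rho+\omega\cdot\delta[a]$ with $\partial b_a=v$, by induction on $\delta[a]$.
Since $v$ passes all checks, two records of the same kind with this $\ell$ and $v$ are identified whenever their streams are almost equal.

Let $a$ be a leaf.
For $\xi<\omega_1$, $n\in\N$ and a marker $L$, define $w_L^{\xi,n}\in U^*_\rho$ as follows.
The family $w_\emptyset^{\xi,n}$ has the value $d_\xi(k)$ at each one-letter word $k>n$.
The family $w_{L\gamma}^{\xi,n}$ has a copy of $w_L^{\xi,n}$ attached at each leaf of $r_\gamma$.
All other values are zero.
At level $\lambda_\xi$ we then have $g(w_L^{\xi,n})=x_L$.
Moreover, if $\xi<\xi'$, then $w_L^{\xi,n}=w_L^{\xi',n}$ at level $\lambda_\xi$ for almost all $n$, by Lemma~\ref{lem:aronszajn}(1).
Put
\[
\sigma^\xi=\big(K\otimes w_K^{\xi,n},\ K\beta\otimes w_{K\beta}^{\xi,n}\big)_n.
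\]
The classes of the leaf records $(\ell,0,v,\sigma^\xi)$, taken at the successor levels below $\lambda_\xi$, form the required thread $b_a$.

Let $a$ be inner.
Consider a level $\mu+h$, where $\mu=\rho+\omega\cdot\xi$, $\xi<\delta[a]$ and $h\in\N$.
Choose $k\ge h$ such that $\delta[an]\ge\xi$ for all $n>k$.
The coordinates $n>k$ of a stream at level $\mu+h$ lie at level $\mu$.
We may thus put $\sigma_n=b_{an}|_\mu$ for $n>k$, and $\sigma_n=0$ otherwise.
Then $(\ell,k,v,\sigma)$ is an inner record, because $v$ is fixed by every $\tail_n$ and $\delta$ is the $i$-th element of both $K$ and $K\beta$.
These records have compatible classes, which define $b_a$.\qed
\end{proof}

By Lemma~\ref{lem:cof} we have $\widehat A_\rho=\bigoplus_KA_\rho$.
For a stream $s$ at level $\rho$, let $s^K\in\mathcal G$ be the class of its sequence of $K$-components.
Call $v=(s,s',y)\in S_\rho$ \emph{$K$-sound} if there is a finitely supported family $(u_\beta)_{\beta>\max K}$ in $\mathcal G$ such that
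\[
s^K=\sum_\beta u_\beta\qquad\text{and}\qquad(s')^{K\beta}=\phi_\beta u_\beta\ \text{ for all }\beta>\max K.
\]
The $K$-sound elements form a subspace.
Since the shift is bijective on $\mathcal G$ and commutes with the $\phi_\beta$, an element is $K$-sound as soon as one of its tails is.

\begin{lemma}\label{lem:sound}
If $|K|=i$, then every element of $\partial W^{i,\varepsilon}_\rho$ is $K$-sound.
\end{lemma}
\begin{proof}
Put $\delta=\max K$.
We prove the assertion for $W^{i,a}_\rho$, for each node $a$ of $r_\delta$, by induction on $\delta[a]$.
By Lemma~\ref{lem:cof} it suffices to consider a thread of classes of records.
Such a thread has a fixed kind, a fixed label $\ell=(L,\beta)$, and an element $v\in S_\rho$.

Suppose that $v$ passes all the checks of $\ell$.
Then $s$ lies in the summand $L$, the stream $s'$ lies in the summand $L\beta$, and $(s')^{L\beta}=\phi_\beta s^L$.
If $L=K$, then $v$ is $K$-sound with $u_\beta=s^K$ as the only term.
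If $L\ne K$, it is $K$-sound with the zero family.

Suppose instead that $v$ fails check number $k+1$.
It then fails this check at all large levels below $\rho$.
At those levels, every record with this $\ell$ and $v$ has second entry at most $k$, so $\tau_k\sigma$ depends only on its class.
We obtain a thread $\sigma\in\Sigma_\rho$ with $\tau_k\eta(\sigma)=\tau_k\chi(v)$.

For leaf records, this says that all components of $s_n$ and $s'_n$ lie in $N$ for $n>k$.
So $v$ is $K$-sound with the zero family.
For inner records there are two cases.
If $a$ is a leaf of $r_\delta$, then $o^i_a$ kills the summand $K$ and all summands $K\gamma$.
The corresponding components of $s$ and $s'$ vanish, and the zero family works again.
If $a$ is inner, then $\tail_nv=\partial\sigma_n$ with $\sigma_n\in W^{i,an}_\rho$ for $n>k$, and the inductive hypothesis applies.\qed
\end{proof}

\paragraph*{Completing the round.}
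\begin{proof}[of Proposition~\ref{prop:round}]
Add a sort $Z$, where $Z_{\alpha+1}$ is the quotient of $\bigoplus_{i\ge0}(\Pi\widehat A)_\alpha$ by the span of the elements
\[
\inj_0\,g(\sigma)\quad\big(\sigma\in(\Pi\widehat{U^*})_\alpha\big),\qquad
\inj_is-\inj_{i+1}s'\quad\big((s,s',y)\in\partial W^{i,\varepsilon}_\alpha\big).
\]
Here $g$ is applied in each coordinate and summand.
Let $c_K\in Z_{\rho_K+1}$ be the class of $\inj_{|K|}s_K$.
By Lemma~\ref{lem:exist}, $c_{K\beta}$ restricts to $c_K$.
At level $\lambda_\xi$, the element $z$ is the image under $g$ of an element of $U^*$.
So $c_\emptyset$ vanishes at every successor level below $\rho$, and hence at level $\rho$.

We claim that $c_\emptyset\ne0$.
Otherwise there is an equation at level $\rho$ of the form
\[
\inj_0s_\emptyset=\inj_0\,g(\sigma)+\sum_{i<h}\big(\inj_is_{(i)}-\inj_{i+1}s'_{(i)}\big),
\]
where the $i$-th term comes from $\partial W^{i,\varepsilon}_\rho$.
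Put $s_{(h)}=0$, so that $s'_{(i)}=s_{(i+1)}$ for all $i<h$.
Suppose that $s_{(i+1)}^L=0$ whenever $|L|=i+1$.
Then Lemma~\ref{lem:sound} and the injectivity of the $\phi_\beta$ give $s_{(i)}^K=0$ whenever $|K|=i$.
By downward induction, $s_{(0)}^\emptyset=0$.
As $s_\emptyset=g(\sigma)+s_{(0)}$, we get $z\in N$, contrary to Lemma~\ref{lem:null}.

For $0<\beta<\omega_1$, consider the markers
\[
K_n(\beta)=\{\beta\}\cup\{\xi: 0<\xi<\beta,\ e_\beta(\xi)\le n\}.
\]
If $\beta<\gamma$, then $K_n(\beta)$ is an initial segment of $K_n(\gamma)$ for almost all $n$.
Therefore the elements $q\big((c_{K_n(\beta)})_n\big)\in(QZ)_{\rho+\omega\cdot\beta}$ form a thread $\zeta'\in(QZ)_{\rho+\omega_1}$.
Every entry of these streams restricts to $c_\emptyset$ at level $\rho+1$.
So $\zeta'$ vanishes at level $\rho$, and by~\eqref{eq:Q} it is nonzero at level $\rho+\omega\cdot2$.\qed
\end{proof}

Let $R_0=\mathbb F_2[x_0,x_1,x_2,x_3]/(x_0,x_1,x_2,x_3)^2$, a commutative ring with $32$ elements.
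The next lemma uses standard encodings of quiver representations as modules, and is proved in Appendix~\ref{app:omega}.

\begin{lemma}\label{lem:transfer}
Let $R$ have $R_0$ as a quotient.
For every system there is a finitary functor on $\RMod$ that converges in $\alpha$ steps only if the system does.
\end{lemma}

\begin{theorem}\label{thm:omega}
If $R$ has $R_0$ as a quotient, then some finitary functor on $\RMod$ does not converge in fewer than $\omega_1\cdot\omega$ steps.
This applies to $R_0$ itself and to $\Z[x_0,x_1,x_2,x_3]$.
\end{theorem}
\begin{proof}
The constant functor with value $\mathbb F_2$ satisfies the hypothesis of Proposition~\ref{prop:round} with $\lambda=0$.
Apply the proposition repeatedly and take the union of the enlargements.
In the resulting system, the connecting map from level $\omega_1\cdot(k+1)$ to level $\omega_1\cdot k$ is not injective for any finite $k$.
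Now apply Lemma~\ref{lem:transfer}.\qed
\end{proof}

\section{Convergence in $\kappa^+\cdot\omega$ Steps}
\label{sec:upper}

Fix an infinite cardinal $\kappa$ and put $\theta=\kappa^+$.
We come to the main theorem.

\begin{theorem}\label{thm:main}
Let $R$ be a ring with at most $\kappa$ elements and let $F\colon\RMod\to\RMod$ be finitary.
Then the chain of $F$ converges in $\kappa^+\cdot\omega$ steps.
If $F$ preserves monomorphisms, it converges in $\kappa^+\cdot2$ steps.
\end{theorem}

We prove the second assertion for a slightly larger class of categories and deduce the first from it.

\paragraph*{Functors preserving monomorphisms.}
A module over a small preadditive category is an additive functor from it to abelian groups, and an element of the module is an element of one of its values.
Rings are the case of one object.

\begin{proposition}\label{prop:mono}
On the modules over a preadditive category with at most $\kappa$ morphisms, every finitary functor $F$ that preserves monomorphisms converges in $\theta\cdot2$ steps.
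\end{proposition}
\begin{proof}
\emph{The map $m_\theta$ is monic.}
An element $u\in FV_\theta$ lies in $FX$ for a finitely generated $X\subseteq V_\theta$.
Since $|X|\le\kappa$, the map $X\to V_\alpha$ is monic for some $\alpha<\theta$.
So $FX\to V_{\alpha+1}$ is monic, and $m_\theta u=0$ forces $u=0$.

The modules $W_\beta=V_{\theta+\beta}$ thus form a descending chain of submodules of $W_0$, with intersections at limits.
For $X\subseteq W_0$ we regard $FX$ as a submodule of $FW_0=W_1$.
We must show that each $x\in W_\theta$ lies in $W_{\theta+1}$.

\emph{Positions.}
Since $F$ is finitary, a closure in $\omega$ steps gives a submodule $S\subseteq W_0$ with $x\in S$, $|S|\le\kappa$ and $S\cap W_1\subseteq FS$.
Put $S_\infty=S\cap W_\theta$.
A \emph{position} is a pair $(M,E)$, where $M$ is finitely presented and $E$ is a finite set of pairs $(a,d)$ of elements $a\in M$ and $d\in S_\infty$ over the same object.
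It is \emph{alive at} $\beta$ if some map $M\to W_\beta$ sends $a$ to $d$ for all $(a,d)\in E$.
Up to isomorphism there are at most $\kappa$ positions.
We can therefore fix $\beta<\theta$ such that $S\cap W_\beta=S_\infty$ and every position alive at $\beta$ is alive at $\beta+1$.
For a position, put
\[
P(M,E)=(S\oplus M)\big/\langle d-a:(a,d)\in E\rangle .
\]

\emph{Moves.}
Let $(M,E)$ be alive at $\beta$.
We claim that there are a position $(M',E')$, alive at $\beta$, and a map $c\colon M\to FM'$ with the following property:
\begin{equation}\label{eq:move}
\text{for $(a,d)\in E$, the images of $c(a)$ and of $d\in FS$ in $FP(M',E')$ agree.}
\end{equation}
Consider all positions $(M',E')$ equipped with a map $M'\to W_\beta$ showing that they are alive.
They form a filtered category, whose morphisms are the maps over $W_\beta$ that respect the chosen pairs.
The colimit of the $M'$ is $W_\beta$.
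The colimit of the $P(M',E')$ is the pushout of $S$ and $W_\beta$ over their intersection $S_\infty$, which is the submodule $S+W_\beta$ of $W_0$.
As $(M,E)$ is alive at $\beta+1$, there is a map $M\to FW_\beta$ sending each $a$ to its $d$.
Since $F$ is finitary and $M$ is finitely presented, this map factors through some $FM'$.
The finitely many equations in~\eqref{eq:move} hold in $F(S+W_\beta)$, so they hold at some later stage of the diagram.
This proves the claim.

\emph{A coalgebra.}
Let $M_0$ be free on one generator $a_0$, and let $E_0=\{(a_0,x)\}$.
The claim gives positions $(M_n,E_n)$ and maps $c_n\colon M_n\to FM_{n+1}$ for all $n\ge0$.
These maps make $\bigoplus_nM_n$ a coalgebra; let $(j_\alpha)$ be its canonical cone.
We show by induction on $\alpha\le\theta$ that
\[
j_\alpha(a)=d|_\alpha\qquad\text{for all $n$ and all $(a,d)\in E_n$.}
\]
The zero and limit cases are immediate.
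If the statement holds for $\alpha<\theta$, then $j_\alpha$ and $m_{\theta,\alpha}$ induce a map $f\colon P(M_{n+1},E_{n+1})\to V_\alpha$.
Applying $Ff$ to~\eqref{eq:move} gives the statement for $\alpha+1$.
In particular $x=j_\theta(a_0)$.
So $x$ lifts to every level, and $x\in W_{\theta+1}$.\qed
\end{proof}

\paragraph*{Arbitrary finitary functors.}
Let $|R|\le\kappa$.
Let $\mathcal A$ be the category of modules over a skeleton of the category of finitely presented right $R$-modules.
This skeleton has at most $\kappa$ morphisms.
We use two standard facts~\cite[Chapters~10 and~12]{Prest09}.
\begin{enumerate}
\item[(A1)] $\mathcal A$ is a locally coherent Grothendieck category.
Hence $\Ext^1(C,-)$ preserves directed colimits when $C$ is finitely presented.
\item[(A2)] The functor $\RMod\to\mathcal A$ given by $X\mapsto\overline X=-\otimes_RX$ is fully faithful and finitary.
Its essential image consists of the \emph{fp-injective} objects, those $A$ with $\Ext^1(C,A)=0$ for all finitely presented $C$.
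\end{enumerate}
Call a monomorphism $A\to B$ in $\mathcal A$ a \emph{finite extension} if its cokernel is finitely presented.
Every monomorphism $A\to B$ is a directed colimit of finite extensions of $A$.
To see this, write $B/A$ as a directed colimit of finitely presented objects and pull back.

\begin{lemma}\label{lem:extend}
For every finitary $F$ on $\RMod$ there is a finitary functor $F'$ on $\mathcal A$ that preserves monomorphisms and satisfies $F'\overline X\cong\overline{FX}$, naturally in $X$.
\end{lemma}
\begin{proof}
The functor $GA=\overline{F(A(R))}$ is finitary, and $G\overline X\cong\overline{FX}$.
Let $NA\subseteq GA$ consist of the elements killed by $Gi$ for some monomorphism $i\colon A\to B$.
Monomorphisms are stable under pushout, so $NA$ is a subobject and $N$ is a subfunctor.
By construction, $F'=G/N$ preserves monomorphisms.

Since $G$ is finitary, each element of $NA$ is already killed by a finite extension.
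Finite extensions of $\overline X$ split by (A2), so $N\overline X=0$.

It remains to show that $N$, and hence $F'$, is finitary.
Let $A$ be a directed colimit of objects $A_k$, and let $u\in NA$ be killed by a finite extension $A\to B$.
By (A1), this extension is the colimit of the pushouts $A_k\to B_k$ of a finite extension of some $A_{k_0}$.
Since $G$ is finitary, for large $k$ the element $u$ comes from an element of $GA_k$ that dies in $GB_k$.
So $\operatorname{colim}NA_k\to NA$ is surjective.
It is injective because directed colimits are exact.\qed
\end{proof}

By Proposition~\ref{prop:mono}, the chain $(V'_\alpha)$ of $F'$ converges in $\delta=\theta\cdot2$ steps.
Let $\psi\colon T'\to F'T'$ be the resulting final coalgebra, with $T'=V'_\delta$.

\begin{lemma}\label{lem:inj}
The object $T'$ is fp-injective.
\end{lemma}
\begin{proof}
Embed $T'$ in an injective object $I$.
By (A2) and Lemma~\ref{lem:extend}, $F'I$ is fp-injective.
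Write $T'\to I$ as a directed colimit of finite extensions $i'\colon T'\to B'$.
Let $T'\to B$ be any finite extension, with cokernel $C$.
Its class in $\Ext^1(C,T')$ dies in
\[
\operatorname{colim}\Ext^1(C,F'B')=\Ext^1(C,F'I)=0.
\]
So for some $i'$, the map $F'i'\circ\psi$ extends to a map $B\to F'B'$.

Starting from a finite extension $B_0$ of $T'$, we thus obtain finite extensions $B_n$ and maps $B_n\to F'B_{n+1}$ extending $\psi$.
The wide pushout of the $B_n$ over $T'$ is then a coalgebra that receives a coalgebra morphism from $T'$.
By finality this morphism has a retraction.
Hence $T'\to B_0$ splits.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The second assertion is a case of Proposition~\ref{prop:mono}.
For the first, Lemma~\ref{lem:inj} and (A2) allow us to write $T'=\overline T$ and to regard $\psi$ as an isomorphism $T\to FT$.
Let $j_\beta\colon T\to V_\beta$ be its canonical cone.

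Define a map of chains $\iota_\alpha\colon\overline{V_\alpha}\to V'_\alpha$ by $\iota_{\alpha+1}=F'\iota_\alpha$ and by the universal property at limits.
Compose $\iota_{\delta+\beta}$ with the connecting map $V'_{\delta+\beta}\to V'_\delta$.
By (A2), this gives maps $p_\beta\colon V_{\delta+\beta}\to T$ such that
\[
p_\beta=p_0\circ m_{\delta+\beta,\delta},\qquad p_{\beta+1}=\psi^{-1}\circ Fp_\beta .
\]
We have $j_\beta\circ p_\beta=m_{\delta+\beta,\beta}$ by induction on $\beta$.
At successors this follows from $j_{\beta+1}\circ p_{\beta+1}=F(j_\beta\circ p_\beta)$.
At limits it follows by composing with the projections to lower levels.

Now take $\lambda=\theta\cdot\omega$, so that $\delta+\lambda=\lambda$.
Then $j_\lambda\circ p_\lambda=\id$.
We also have
\[
p_\lambda\circ m_\lambda=\psi^{-1}\circ Fp_\lambda,\qquad m_\lambda\circ Fj_\lambda\circ\psi=j_\lambda .
\]
These three equations show that $Fj_\lambda\circ\psi\circ p_\lambda$ is a two-sided inverse of $m_\lambda$.\qed
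\end{proof}

\paragraph*{Noetherian rings.}
For functors preserving binary intersections, the size of a Noetherian ring is irrelevant.
The reason is the following result of Bass~\cite{Bass71}, for which we give a short proof.

\begin{lemma}\label{lem:bass}
Over a Noetherian ring, every descending chain $(M_\alpha)_{\alpha<\omega_1}$ of submodules of a finitely generated module $M$ is eventually constant.
\end{lemma}
\begin{proof}
Let $\m$ be a maximal ideal.
Each $M/\m^kM$ has finite length, so from some countable stage on, $M_\alpha+\m^kM$ is constant for all $k$.
By Krull's intersection theorem, the chain localised at $\m$ is eventually constant.

Suppose that the chain itself is not.
Choose $\alpha_0<\alpha_1<\cdots$ and maximal ideals $\m_k$ such that the chain localised at $\m_k$ is constant from $\alpha_{k+1}$ on, but not from $\alpha_k$ on.
Put $\gamma=\sup_k\alpha_k$.
The supports of the modules $M_{\alpha_k}/M_\gamma$ form a strictly descending sequence of closed subsets of the spectrum, which is impossible.\qed
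\end{proof}

\begin{theorem}\label{thm:noeth}
Let $R$ be Noetherian, of any cardinality and dimension.
Every finitary functor on $\RMod$ that preserves binary intersections converges in $\omega_1\cdot2$ steps.
If $R$ is not Artinian, no smaller bound holds.
\end{theorem}
\begin{proof}
Such a functor preserves monomorphisms.
Let $X\subseteq V_{\omega_1}$ be finitely generated.
The kernels of the maps $X\to V_\alpha$, for $\alpha<\omega_1$, descend and have zero intersection.
By Lemma~\ref{lem:bass} one of them is zero.
As in Proposition~\ref{prop:mono}, it follows that the modules $W_\beta=V_{\omega_1+\beta}$ form a descending chain of submodules of $W_0$.

Let $x\in W_{\omega_1}$, and choose a finitely generated $X\subseteq W_0$ with $x\in FX$.
For every $\beta<\omega_1$ we have $x\in FX\cap FW_\beta=F(X\cap W_\beta)$.
By Lemma~\ref{lem:bass}, $X\cap W_\beta\subseteq W_{\omega_1}$ for large $\beta$.
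So $x\in FW_{\omega_1}$, which proves convergence.

A Noetherian ring that is not Artinian has a non-maximal prime ideal.
The last assertion therefore follows from Theorem~\ref{thm:two}.\qed
\end{proof}

\section{Conclusion}

The final coalgebra chain of every finitary functor on $\RMod$ converges, within a number of steps that depends only on the size of $R$.
For countable rings the least such bound is $\omega_1\cdot\omega$, and it drops to $\omega_1\cdot2$ for functors preserving monomorphisms.
For functors preserving binary intersections over a Noetherian ring, $\omega\cdot2$ steps suffice in the Artinian case~\cite{AMM25,FBF26}, and exactly $\omega_1\cdot2$ are needed otherwise.

Two questions remain open.
We have not determined the least bound for arbitrary finitary functors over each individual ring.
For abelian groups it lies between $\omega_1\cdot2$ and $\omega_1\cdot\omega$.
We also do not know whether the bounds of Theorem~\ref{thm:main} are optimal for uncountable $\kappa$.

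\appendix

\section{Details on Section~\ref{sec:two}}
\label{app:two}

In this appendix a \emph{family} in a chain is a compatible choice of one element at every level.
We use the coordinates~\eqref{eq:coord} throughout.

\begin{proof}[of Proposition~\ref{prop:sharp}(1)]
Choose primes $\p_0\supsetneq\dots\supsetneq\p_n$, so that $\dim R/\p_d=d$.
For $k\ge1$, let $J_{d,k}=(R/\p_{d+1})_{\p_d}/\p_d^k$ if $d<n$, and let $J_{n,k}=R/\p_n$.
Every nonzero element of $J_{d,k}$ lies in $t_d$ but not in $t_{d-1}$.
Put $FX=HX\oplus X$, where
\[
HX=R/\p_0\oplus\bigoplus_{d\le n,\ k\ge1}\Big(\bigoplus_{x\in t_dX}J_{d,k}\Big/\bigoplus_{x\in t_{d-1}X}J_{d,k}\Big).
\]
Write $[x]_{d,k}$ for the class of the generator indexed by $x$.

The functors $t_d$ are finitary because annihilators are finitely generated, so $F$ is finitary.
It preserves all intersections, since the annihilator of an element does not change on passing to a submodule.
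Suppose that $f$ is injective on $t_e$.
Then $Ff$ is injective on the summands with $d\le e$, while those with $d>e$ have $t_e=0$.
So $F$ preserves $\mathcal M_e$.

Let $c_0$ be the family with $1\in R/\p_0$ in coordinate $0$.
For $d<n$, let $c_{d+1}$ be the family with $[c_d]_{d,k}$ in coordinate $k\ge1$.
Unmentioned coordinates are zero.
Each $c_d$ is killed by $\p_d$, so it lies in $t_d$ and the definition makes sense.

We claim that $c_d\in t_{d-1}$ at all levels below $\omega\cdot d$, and that $c_d\notin t_{d-1}$ at all levels above $\omega\cdot d$.
This is clear for $d=0$.
If it holds for $d$, then $[c_d]_{d,k}$ vanishes at level $\omega\cdot d$.
Below level $\omega\cdot(d+1)$, the family $c_{d+1}$ therefore has only finitely many nonzero coordinates, and it lies in $t_d$.
From that level on, its annihilator is $\bigcap_k\operatorname{Ann}J_{d,k}=\p_{d+1}$, by Krull's intersection theorem.
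This proves the claim.

Let $u_k$ be the family with $[c_n]_{n,1}$ in coordinate $k$.
It vanishes at level $\omega\cdot n+k$, and has annihilator $\p_n$ from level $\omega\cdot n+k+2$ on.
Put $\mu=\omega\cdot(n+1)$.
The sum $\sum_k[u_k]_{n,1}$ is finite at each successor level below $\mu$, so it defines an element $w\in H_\mu$.
The sizes of these supports are unbounded, so $w$ does not lift to $H_{\mu+1}$.
For each $k$, the element of $V_{\mu+k}$ with $w$ in coordinate $k$ does not lift to the next level.
Hence the chain does not converge before $\mu+\omega$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:sharp}(2)]
In $F_\pi$, replace $X[1/\pi]$ by the free module on the set $X$, modulo the generators $[x]$ for which $x$ is killed by a power of $\pi$.
The new functor is finitary and preserves all intersections.

Let $u_0$ be the family with $1\in R$ in coordinate $0$.
For $0<\beta<\omega_1$, let $\sigma_\beta$ be the family with $[u_{\beta[k]}]_k$ in coordinate $k\ge1$, and let $u_\beta$ have $[\sigma_\beta]$ in coordinate $0$.
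We show by induction that $u_\beta$ vanishes at level $\omega\cdot\beta$ but not at every level.

At a level $\omega\cdot\xi+h$ with $\xi<\beta$ and $h$ finite, almost all coordinates of $\sigma_\beta$ lie in $H_{\omega\cdot\xi}$ and vanish there.
So $\sigma_\beta$ is killed by a power of $\pi$ at that level, and $u_\beta$ vanishes at the next one.
On the other hand, take a limit level below which every $u_{\beta[k]}$ has become nonzero.
No power of $\pi$ kills $\sigma_\beta$ there, so $u_\beta$ is nonzero at the next level.
Thus the chain does not converge at any countable ordinal.\qed
\end{proof}

\section{Details on Section~\ref{sec:omega}}
\label{app:omega}

\begin{proof}[of Lemma~\ref{lem:transfer}]
Let $G$ be a finitary endofunctor of $\mathcal C$, and let $L\colon\mathcal C\to\mathcal D$ and $E\colon\mathcal D\to\mathcal C$ be finitary.
In each of the following situations, convergence of $LGE$ in $\alpha$ steps implies that of $G$.
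\begin{enumerate}
\item[(a)] $E$ preserves limits and the identity is a natural retract of $EL$.
By induction, the chain of $G$ is then a retract of the image under $E$ of the chain of $LGE$.
\item[(b)] $L$ preserves limits and $EL\cong\id$.
The chain of $LGE$ is then the image under $L$ of the chain of $G$.
\end{enumerate}
We use these observations three times.

First we pass from representations of a countable quiver to modules over the free algebra $\Lambda=\mathbb F_2\langle a_1,a_2,a_3\rangle$.
Adding arrows that act by zero if necessary, list the arrows as $f_0,f_1,\dots$.
For a representation $B$, let $LB$ be the direct sum of copies of $\bigoplus_iB_i$ indexed by $h\ge0$.
The generator $a_1$ moves copy $h$ to copy $h+1$, and $a_2$ moves it back and kills copy $0$.
The generator $a_3$ acts on copy $h$ by $f_h$, extended by zero.
For a $\Lambda$-module $X$, let $EX$ have $X$ at every vertex, with $f_h$ acting as $a_2^ha_3a_1^h$.
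The inclusions of the $B_i$ into copy $0$ and the projections onto them make $B$ a natural retract of $ELB$.
So (a) applies.

Next we pass from $\Lambda$ to $R_0$, whose maximal ideal we denote by $\m$.
Put $LM=M\oplus M$, with $x_0(u,u')=(0,u)$ and $x_i(u,u')=(0,a_iu)$ for $i=1,2,3$.
Let $EX$ be the quotient of $\Lambda\otimes_{\mathbb F_2}\m X$ by the submodule generated by the elements $1\otimes x_iu-a_i\otimes x_0u$, for $u\in X$ and $i=1,2,3$.
Then $ELM\cong M$ naturally, and (b) applies.

Finally, (b) applies to restriction of scalars along $R\to R_0$, with $E=R_0\otimes_R-$.\qed
\end{proof}

\end{document}
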